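# A short proof of the optimal bounds for truthful two-facility location with candidate locations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kanellopoulos, Voudouris and Zhang proved that two facilities can be placed truthfully at distinct candidate locations on a line with approximation ratio 7 for the social cost and 3 for the max cost. We give a simpler proof. If each approval class is concentrated at its median, then letting larger classes choose first is a 3-approximation, by an exchange argument with two moves. Undoing the concentration gives 7 = 2·3 + 1. We also give a short proof for the max cost, and a proof of the matching lower bound of 7 that needs no characterization of strategyproof mechanisms.

## 1. The theorem

### Model

We are given a finite set $C\subset\mathbb R$ of at least two candidate locations. A *placement* is a pair $w=(w_1,w_2)$ of distinct candidates, which puts facility $F_j$ at $w_j$. Agent $i$ has a private position $x_i\in\mathbb R$ and a public, nonempty approval set $P_i\subseteq\{1,2\}$. Her cost is
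$$\mathrm{cost}_i(w)=\sum_{j\in P_i}|x_i-w_j|.$$
The *social cost* $\mathrm{SC}(w)$ is the sum of the agents' costs, and the *max cost* $\mathrm{MC}(w)$ is their maximum. An instance is *singleton* if every agent approves exactly one facility, and *doubleton* if every agent approves both.

A deterministic mechanism maps reported positions to a placement. It is *strategyproof* if no agent can ever lower her cost by misreporting her position. It has *ratio* at most $\rho$ for an objective if its output always has value at most $\rho$ times the optimum.

**Theorem.** *The best ratio of a deterministic strategyproof mechanism is as follows.*

| Instances | Social cost | Max cost |
|---|---|---|
| General | $7$ | $3$ |
| Singleton | $7$ | $3$ |
| Doubleton | between $1+\sqrt2$ and $3$ | between $2$ and $3$ |

### Previous results

The upper bounds of 7 and 3 for general instances are the main result of Kanellopoulos, Voudouris and Zhang [1]. They improved the bounds of 22 and 10 of Lotfi and Voudouris [2]. The doubleton row is also from [1]. The lower bound of 3 for the max cost is due to Tang et al. [3].

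The lower bound of 7 was proved recently by Kanellopoulos and Voudouris [4], who rely on [1] for the deterministic upper bounds on the line. As they point out, their lower bound refutes the claim in [1] that ratio 3 is achievable for the social cost on singleton instances. The theorem above implies every other entry of the main table of [1]. We do not treat the variant in Section 5 of [1], where the facilities may share a location.

### What is new

The bounds are known. Our contribution is three simpler proofs.

1. **Upper bound of 7 (Section 3).** The proof in [1], the only one I know, consists of three theorems. They estimate each class of agents separately, and use a different accounting, with an additional lower bound on the optimum, when the facilities compete for a location. We use one exchange argument on three weighted points. Competition for a location is handled by swapping the facilities, which costs nothing to agents who approve both.

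2. **Upper bound of 3 (Section 4).** For singleton instances, [1] uses a voting mechanism with three branches, checks incentives branch by branch, and bounds the ratio through four subcases. We write this rule as one projection onto an interval. Strategyproofness becomes immediate, and the four subcases become one line.

3. **Lower bound of 7 (Section 5).** The proof in [4] rests on a characterization of unanimous strategyproof two-agent rules, proved there with two inductions. Our proof has the same outline, but a few explicit deviations replace the characterization.

Our social-cost mechanism is a variant of the one in [1, 2]. There, the second facility follows the median of all agents who approve it. Here it follows the median of a single class, so the outcome depends only on the three class medians. This permits the reduction to three points.

Replacing a group by a representative is a standard device; see, for example, the composition theorem in [5]. Assigning odd and even locations to different facilities is an idea used in [6] for a different model. Section 6 reproves the remaining lower bounds for completeness. None of our proofs relies on an outside result.

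## 2. Preliminaries

Let $A$, $B$ and $D$ be the *classes* of agents who approve only $F_1$, only $F_2$, and both facilities. Their sizes $a,b,d$ are public. Name the facilities so that $a\ge b$.

For nonempty $S\subseteq C$, let $\mathrm{near}(z,S)$ be the point of $S$ nearest to $z$, with ties broken to the left. It is nondecreasing in $z$. By the triangle inequality through $z$,
$$|\mathrm{near}(z,S)-p|\le 2|z-p|\qquad\text{for every }p\in S.\tag{1}$$

Number the candidates from left to right, split them by the parity of their number, and define the placement
$$\mathrm{pair}(z)=\big(\mathrm{near}(z,C_{\rm odd}),\ \mathrm{near}(z,C_{\rm even})\big).$$
This placement minimizes $|z-w_1|+|z-w_2|$. Indeed, a candidate between two others is strictly closer to $z$ than the farther of the two. So a minimizing placement uses consecutive candidates, one odd and one even. Hence, for $w=\mathrm{pair}(z)$ and every placement $o$, the triangle inequality gives
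$$|w_1-o_1|+|w_2-o_2|\le 2\big(|z-o_1|+|z-o_2|\big).\tag{2}$$

"Median" always means the lower median. All our claims of strategyproofness follow from one classical fact (see Moulin [7]).

**Lemma.** *Let $z$ be the median of a list, one entry of which is agent $i$'s report. Suppose that the other entries and the set $S$ do not depend on her report. Then no lie brings $\mathrm{near}(z,S)$ closer to $x_i$.*

*Proof.* Let $z$ and $z'$ be the medians under the truth and under a lie, and let $s$ and $s'$ be the corresponding points of $S$. If $x_i=z$, then $s$ is best possible for her. If $x_i<z$, then $z'\ge z$, so $s'\ge s$. If moreover $s'>s$, then $x_i<z\le(s+s')/2$, so she prefers $s$. The case $x_i>z$ is symmetric. ∎

## 3. Social cost: ratio 7

Let $m_A,m_B,m_D$ be the medians of the reports of the three classes, taking $0$ for an empty class. Let $K$ be the larger of the classes $B$ and $D$, with $K=B$ in case of a tie.

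> **Mechanism 1.** If $d\ge a$, output $w=\mathrm{pair}(m_D)$. Otherwise output
> $$w_1=\mathrm{near}(m_A,C),\qquad w_2=\mathrm{near}(m_K,\,C\setminus\{w_1\}).$$

**Strategyproofness.** The branch and the class $K$ depend only on public data. The set $C\setminus\{w_1\}$ depends only on the reports of $A$, whose members do not approve $F_2$. So the location of each facility that an agent approves either ignores her report or is covered by the Lemma.

**Ratio.** Fix any placement $o$. Let $\mathrm{SC}'$ denote the social cost in the instance where every agent has been moved to the median of her class.

**Step 1: $\mathrm{SC}'(w)\le 3\,\mathrm{SC}'(o)$.** In that instance, the individual costs under $o$ are
$$u_A=|m_A-o_1|,\qquad u_B=|m_B-o_2|,\qquad u_D=|m_D-o_1|+|m_D-o_2|.$$
We must show that passing from $o$ to $w$ adds at most $2(au_A+bu_B+du_D)$ to $\mathrm{SC}'$.

If $d\ge a$, the change does not hurt $D$. By (2), it costs the other agents at most
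$$a|w_1-o_1|+b|w_2-o_2|\le 2du_D.$$

If $d<a$, we pass from $o$ to $w$ in two moves.

*First, move $F_1$ from $o_1$ to $w_1$, swapping the two facilities if $F_2$ is at $w_1$.* This does not hurt $A$. Without a swap $B$ is unaffected, and with a swap $D$ is unaffected. So at most $\max(b,d)\le a$ agents are hurt. By (1), each loses at most $|w_1-o_1|\le 2u_A$. This move adds at most $2au_A$.

*Second, move $F_2$ from its current location $p$ to $w_2$.* We have $p\in\{o_1,o_2\}$ and $p\ne w_1$, so this hurts neither $A$ nor $K$. By (1), each of the other $\min(b,d)$ agents loses at most $2|m_K-p|$. This is at most $2(u_B+u_D)$, because
$$|m_D-p|\le u_D\qquad\text{and}\qquad |m_B-p|\le u_B+|o_1-o_2|\le u_B+u_D.$$
So this move adds at most $2bu_B+2du_D$, which completes Step 1.

**Step 2: move the agents back.** Let $E=\sum_i|P_i|\cdot|x_i-m(i)|$, where $m(i)$ is the median of $i$'s class. By the triangle inequality, $\mathrm{SC}$ and $\mathrm{SC}'$ differ by at most $E$ on every placement. Also $E\le \mathrm{SC}(o)$, because the total distance from a class to its median is at most its total distance to any $o_j$. Therefore
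$$\mathrm{SC}(w)\le \mathrm{SC}'(w)+E\le 3\,\mathrm{SC}'(o)+E\le 3\,\mathrm{SC}(o)+4E\le 7\,\mathrm{SC}(o).$$

On doubleton instances $\mathrm{SC}'(w)\le\mathrm{SC}'(o)$, and the same chain gives $\mathrm{SC}(w)\le \mathrm{SC}(o)+2E\le3\,\mathrm{SC}(o)$. ∎

## 4. Max cost: ratio 3

> **Mechanism 2.** If $D\neq\emptyset$, let $k$ be its lowest-numbered agent and output $w=\mathrm{pair}(x_k)$. Otherwise let $k$ be the lowest-numbered agent of $A$ and output
> $$w_1=\mathrm{near}(x_k,C),\qquad w_2=\mathrm{near}(z,\,C\setminus\{w_1\}),$$
> where $z$ is the point of the interval $[\min_{i\in B}x_i,\ \max_{i\in B}x_i]$ nearest to $w_1$. If $B=\emptyset$, take $z=w_1$.

**Strategyproofness.** The point $x_k$ is the median of a one-entry list. If $B\ne\emptyset$, the point $z$ is the median of the reports of $B$ together with $b-1$ copies of $w_1$. So the Lemma applies as before.

**Ratio.** Fix any placement $o$ and let $r=\mathrm{MC}(o)$.

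If $D\ne\emptyset$, then (2) gives $|w_1-o_1|+|w_2-o_2|\le 2r$, so every agent pays at most $3r$.

Suppose $D=\emptyset$. By (1), $|w_1-o_1|\le 2r$, so every agent of $A$ pays at most $3r$. Now let $i\in B$.

- If $o_2\ne w_1$, then (1) gives $|w_2-o_2|\le 2|z-o_2|\le 2r$, since $z$ lies between positions of agents of $B$. So $i$ pays at most $3r$.
- If $o_2=w_1$, then $o_1\in C\setminus\{w_1\}$. Since $z$ lies between $x_i$ and $w_1$,
$$|x_i-w_2|\le|x_i-z|+|z-o_1|\le |x_i-w_1|+|w_1-o_1|\le r+2r.$$

Thus $\mathrm{MC}(w)\le 3r$. ∎

This proves all the upper bounds in the Theorem.

## 5. The lower bound of 7

We use a standard observation (see Lu et al. [8]).

**(G)** *Under a strategyproof mechanism, agents with the same position and the same approval set cannot lower their common cost by lying together.*

To see this, change their reports one at a time. Each change is a lie by one agent, so it does not lower the common cost.

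Fix a strategyproof mechanism with finite social-cost ratio $\rho$ on singleton instances. Take $C=\{-1,0,1\}$, with two agents in $A$ and two in $B$. Let $0<\varepsilon<\min(1/2,1/\rho)$ and $h=1/2-\varepsilon$.

**Step 1: if all four agents are at $\varepsilon$, some facility is placed at $0$.** Suppose $F_1$ is placed at $-1$, and let both agents of $A$ report $1$. For these reports the placement $(1,0)$ costs $2\varepsilon$, while any placement with $w_1\neq1$ costs at least $2>2\varepsilon\rho$. So $F_1$ moves to $1$, which is closer to $\varepsilon$. This contradicts (G).

Likewise $F_2$ is not at $-1$. The facilities therefore occupy $0$ and $1$. As the two classes play symmetric roles, assume that $F_1$ is at $0$.

**Step 2: $F_1$ stays at $0$ on a bad profile.** Keep both agents of $B$ at $\varepsilon$. Let $f(x,y)$ be the location of $F_1$ when the agents of $A$ report $x$ and $y$. Then $f(\varepsilon,\varepsilon)=0$, and the following holds.

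**(∗)** *If $f=0$ and one agent moves to a point of $(-1/2,1/2)$, then $f$ remains $0$.*

Otherwise she could obtain her unique favorite location by reporting her old position.

Suppose $f(-1,1)\le0$, and consider the profile $(-h,1)$.

- The first agent can obtain $-1$ or $0$ by reporting $-1$. She strictly prefers both to $1$, so $f(-h,1)\ne1$.
- By (∗), the second agent can obtain $0$ by reporting $\varepsilon$. So $f(-h,1)\ne-1$.

Hence $f(-h,1)=0$, and (∗) gives $f(h,1)=0$. If instead $f(-1,1)\ge 0$, the mirror-image argument gives $f(-1,h)=0$ and then $f(-1,-h)=0$.

**Step 3: the ratio.** In the profile just found, $(h,1)$ or $(-1,-h)$, facility $F_1$ is at $0$, so $F_2$ is not. The social cost is at least $(h+1)+2(1-\varepsilon)=7/2-3\varepsilon$. The placement $(1,0)$ or $(-1,0)$, respectively, costs $(1-h)+2\varepsilon=1/2+3\varepsilon$. Letting $\varepsilon\to0$ gives $\rho\ge7$. ∎

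## 6. The remaining lower bounds

These are condensed versions of the arguments in [1, 3]. Fix a strategyproof mechanism and a small $\varepsilon>0$. Each bound follows as $\varepsilon\to0$.

**Max cost, singleton instances: 3.** Take $C=\{-1,1\}$ and two agents of $A$ at $-\varepsilon$ and $\varepsilon$. By symmetry, assume $F_1$ is at $1$. Move the first agent to $-2$. Then $F_1$ stays at $1$, since otherwise this move would be a profitable lie. The max cost is now $3$, while the optimum is $1+\varepsilon$.

**Max cost, doubleton instances: 2.** Take $C=\{-1,0,1\}$ and two agents at $-\varepsilon$ and $\varepsilon$. By symmetry, assume some facility is at $1$. The first agent strictly prefers $\{-1,0\}$ to every other pair of locations. So some facility is still at $1$ after she moves to $-1$. The max cost is then at least $2$, while $\{-1,0\}$ achieves $1+2\varepsilon$.

**Social cost, doubleton instances: $1+\sqrt2$.** Take $C=\{\pm1,\ \pm(1+\varepsilon/2)\}$, and let $q$ be the number of facilities at positive locations. An agent at $x\in[-1,1]$ pays $2+2(1-q)x$ plus a term in $[0,\varepsilon]$. So agents at $-\varepsilon$ strictly prefer smaller $q$, and agents at $\varepsilon$ strictly prefer larger $q$.

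Fix a rational $\alpha\in(0,1)$. Put a fraction $\alpha$ of the agents at $-\varepsilon$ and the rest at $\varepsilon$. The average costs below are stated up to $O(\varepsilon)$.

- If the mechanism chooses $q=2$, move the first group to $-1$. By (G), $q$ remains $2$. The average cost is $2(1+\alpha)$, whereas $q=0$ gives $2(1-\alpha)$.
- If it chooses $q\le1$, move the second group to $1$. By (G), $q$ remains at most $1$. The average cost is at least $2$, whereas $q=2$ gives $2\alpha$.

The ratio is therefore at least $\min\{(1+\alpha)/(1-\alpha),\ 1/\alpha\}$, which tends to $1+\sqrt2$ as $\alpha\to\sqrt2-1$.

Lower bounds for singleton instances also hold for general instances, so the Theorem is proved. ∎

## References

[1] P. Kanellopoulos, A. A. Voudouris and R. Zhang. Truthful two-facility location with candidate locations. *Theoretical Computer Science*, 2025. arXiv:2305.07525.

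[2] M. Lotfi and A. A. Voudouris. On truthful constrained heterogeneous facility location with max-variant cost. *Operations Research Letters* 52:107060, 2024. arXiv:2309.05379.

[3] Z. Tang, C. Wang, M. Zhang and Y. Zhao. Mechanism design for facility location games with candidate locations. *COCOA*, 2020. arXiv:2010.09640.

[4] P. Kanellopoulos and A. A. Voudouris. Truthful two-facility location with candidate locations in metric spaces. arXiv:2610.18006, 2026.

[5] E. Anshelevich, A. Filos-Ratsikas and A. A. Voudouris. The distortion of distributed metric social choice. *Artificial Intelligence*, 2022. arXiv:2107.05456.

[6] P. Kanellopoulos and A. A. Voudouris. Discrete truthful heterogeneous two-facility location: the line and beyond. arXiv:2607.21046, 2026.

[7] H. Moulin. On strategy-proofness and single peakedness. *Public Choice* 35:437–455, 1980.

[8] P. Lu, X. Sun, Y. Wang and Z. A. Zhu. Asymptotically optimal strategy-proof mechanisms for two-facility games. *ACM EC*, 2010.
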